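\documentclass[11pt,leqno]{article}
\usepackage{a4wide,amssymb,amsmath,amsthm,mathrsfs}
\usepackage{hyperref}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Ord}{\operatorname{Ord}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\cores}{\operatorname{cores}}
\newcommand{\rk}{\operatorname{rk}}
\def\X{{\mathbf X}}
\def\anti{\mathcal J}
\def\SL{{\rm SL}}
\def\GL{{\rm GL}}
\def\Qp{\mathbb Q_p}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{theorem*}{Theorem}

\title{On the supersingularity of pro-$p$ Iwahori cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

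\maketitle

\begin{abstract}
Let $G$ be the group of points of a connected reductive group over a finite extension of $\Qp$, let $I$ be a pro-$p$ Iwahori subgroup, and let $k$ be a field of characteristic $p$. For $G=\SL_2(\Qp)$ and $p\geq 5$, Ollivier and Schneider showed that an irreducible admissible $k$-representation $V$ is supersingular exactly when the Hecke module $H^*(I,V)$ is supersingular.

We determine all groups for which this criterion holds. They are the groups whose adjoint group has no isotropic simple factor other than ${\rm PGL}_2$ over $\Qp$. There is no restriction on $p$ or $k$, the group need not be split, and $I$ may have torsion. For $\SL_2(\Qp)$ we also extend the torsion theorem of Ollivier and Schneider to all primes and all smooth representations.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $\mathfrak F$ be a finite extension of $\Qp$ and let $G=\mathbf G(\mathfrak F)$, where $\mathbf G$ is a connected reductive $\mathfrak F$-group, not necessarily split. Fix a field $k$ of characteristic $p$ and a pro-$p$ Iwahori subgroup $I\subset G$, with Hecke algebra $H$. If $V$ belongs to the category $\Mod(G)$ of smooth $k$-representations of $G$, then $H^*(I,V)$ is a graded left $H$-module. For torsion free $I$, it is the cohomology of the differential graded module attached to $V$ by Schneider's derived equivalence \cite{Sch}.

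An irreducible admissible representation $V$ is supersingular precisely when the $H$-module $V^I$ is (\cite{OV}). The main theorem of Ollivier and Schneider in \cite{OS2} concerns the higher cohomology for $G=\SL_2(\Qp)$ and $p\geq 5$. For this group a module is supersingular if it is torsion for one central element $\zeta\in H$. For $V$ of finite length they prove that $H^*(I,V)$ is finite dimensional. If moreover $V$ is generated by $V^I$ and $Q(\zeta)V^I=0$, they prove that $H^*(I,V)$ is $P(\zeta)$-torsion, where $P(X)=Q(X)Q(1/X)X^{\deg Q}$. The case $Q=X$ shows that supersingular irreducible representations have supersingular cohomology in all degrees. They take this as an indication that supersingularity can be defined on the derived category by means of supports.

In this article we decide, for every $G$, whether this criterion holds.

\begin{theorem*}[Theorem \ref{thm:main}]
For any $p$, $k$, $\mathfrak F$ and $\mathbf G$ the following are equivalent:
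\begin{itemize}
\item[a.] every isotropic simple factor of the adjoint group of $\mathbf G$ is ${\rm PGL}_2$ over $\Qp$;
\item[b.] for every $V$ in $\Mod(G)$ such that $V^I$ is supersingular, $H^*(I,V)$ is supersingular;
\item[c.] an irreducible admissible $V$ is supersingular if and only if $H^*(I,V)$ is supersingular.
\end{itemize}
\end{theorem*}

Thus the criterion fails for $\SL_3(\Qp)$, for ${\rm Sp}_4(\Qp)$, and for every group of positive semisimple rank over a field $\mathfrak F\neq\Qp$. The implication from a.\ to b.\ rests on the following statement. It removes the hypotheses on $p$, on the length of $V$, and on generation by $V^I$ from the torsion theorem of \cite{OS2}.

\begin{theorem*}[Theorem \ref{thm:SL2}]
Let $G=\SL_2(\Qp)$ with $p$ arbitrary, let $V$ be any smooth representation, and let $0\neq Q\in k[X]$. If $V^I$ is $Q(\zeta)$-torsion, then $H^*(I,V)$ is $P(\zeta)$-torsion for $P(X):=Q(X)Q(1/X)X^{\deg Q}$.
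\end{theorem*}

We deduce this in \S\ref{sec:SL2} from results of Emerton and Pa\v sk\=unas on $\GL_2(\Qp)$ (\cite{EP}, \cite{Pas}), without computing the Ext-algebra. For $p\geq5$, closely related results are Kozio\l's computations of $H^i(I,V)$ for irreducible $V$ (\cite{Koz2}) and the stability theorem of Ardakov and Schneider (\cite{AS}). As for finiteness, it is standard that each $H^i(I,V)$ is finite dimensional when $V$ is admissible (\S\ref{subsec:adm}). For general $G$ finite length is not enough, since irreducible representations need not be admissible (see \cite{Koz3} and its references).

The main part of the article is the implication from c.\ to a. Particular counterexamples to c.\ can be read off from the literature. For instance, for $\GL_2$ over the unramified quadratic extension of $\Qp$, Hu and Wang \cite{HW} obtain by global methods nonsplit extensions between supersingular representations and principal series. Our argument is uniform in $G$ and uses no Galois representations.

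It runs as follows. Let $\mathbf G$ be almost simple, simply connected and isotropic, and suppose that c.\ holds. Let $\Pi$ be the space of locally constant functions on $\Gamma\backslash G$, for a suitable cocompact lattice $\Gamma$. Let $U\subseteq\Pi$ be the largest subrepresentation without supersingular irreducible subquotient. Then $\Pi/U$ has supersingular cohomology. Since $\Pi$ is self-dual, this quotient gives rise to a supersingular subrepresentation of the same rank over the Iwasawa algebra. This forces $U$ to be a direct summand of $\Pi$, so that $H^1(I,U)=0$. As $U$ contains the constants, $H^1(I,k)$ is a quotient of $(U/k)^I$. But $H^1(I,k)$ is supersingular unless $G=\SL_2(\Qp)$, which contradicts the definition of $U$.

The use of $\Pi$ as a source of supersingular representations is due to Herzig, Kozio\l\ and Vign\'eras (\cite{HKV}). The module $H^1(I,k)$ was computed by Kozio\l\ for split groups and $p\geq5$ (\cite{Koz1}). The duality is a form of Kohlhaase's (\cite{Koh}), and for torsion free $I$ its compatibility with the Hecke action is due to Kozio\l\ (\cite{Koz2}). To allow torsion in $I$ we tensor with a Koszul complex, a device from the cohomology of finite groups (\cite{BC}).

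The proof does not say in which degree the criterion fails. We do not know whether, for every group violating a., it already fails in degree one.

\section{Notations and preliminaries}

We fix a maximal $\mathfrak F$-split torus $\mathbf S$ of $\mathbf G$ and a chamber in the corresponding apartment of the semisimple building $\mathscr X$. The group $I$ is the pro-$p$ Sylow subgroup of the Iwahori subgroup of this chamber. We write $Y^\vee:=\Hom_k(Y,k)$.

Let $P=MN$ be a proper parabolic subgroup whose Levi subgroup contains $\mathbf S$, and let $\bar P=M\bar N$ be the opposite one. Then $I=N_0M_0\bar N_0$, where the index $0$ denotes intersection with $I$. A central element $z$ of $M$ is \emph{contracting} (for $P$) if the groups $N_m:=z^mN_0z^{-m}$ and $\bar N_m:=z^{-m}\bar N_0z^m$ decrease to $\{1\}$ as $m\to\infty$. In this case
\begin{equation}\label{f:iwahori}
I\cap z^mIz^{-m}=N_mM_0\bar N_0\quad\text{and}\quad I\cap z^{-m}Iz^m=N_0M_0\bar N_m\qquad\text{for $m\geq0$.}
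\end{equation}

We say that $\mathbf G$ satisfies \textbf{(S)} if it is almost $\mathfrak F$-simple, simply connected and isotropic. In general, $\mathbf G_1,\dots,\mathbf G_t$ denote the isotropic almost $\mathfrak F$-simple factors of the simply connected cover of the derived group of $\mathbf G$. They satisfy (S). Our chamber determines pro-$p$ Iwahori subgroups $I_j$ of $G_j:=\mathbf G_j(\mathfrak F)$.

\subsection{The Hecke algebra and its action on cohomology}\label{subsec:hecke}

Put $\X:=k[G/I]$ and $H:=\End_G(\X)^{\rm op}$. The characteristic function $\tau_g\in H$ of $IgI$ acts on $V^I=\Hom_G(\X,V)$ by $v\mapsto\sum_{x\in IgI/I}xv$. It acts on $H^*(I,V)$ by
\begin{equation}\label{f:action}
\tau_g=\cores^{I\cap gIg^{-1}}_{I}\circ\, g_*\circ\res^I_{I\cap g^{-1}Ig}\ .
\end{equation}
For contracting $z$ we have $\tau_z^m=\tau_{z^m}$. The character $\chi_{triv}$ by which $H$ acts on $k^I$ sends $\tau_g$ to the cardinality of $IgI/I$. We denote by $\anti$ the anti-involution $\tau_g\mapsto\tau_{g^{-1}}$, and by ${}^\anti L$ the left module obtained from a right module $L$ by means of $\anti$. For a complex $Y$ in $\Mod(G)$ with bounded cohomology, $h^i(Y)$ denotes its cohomology and $H^*(I,Y)$ its hypercohomology, which is again an $H$-module.

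The natural homomorphism $\iota_j:G_j\to G$ has finite central kernel, and $\iota_j^{-1}(I)=I_j\ker(\iota_j)$. For $g\in G_j$ it induces a bijection
\begin{equation}\label{f:cosets}
I_jgI_j/I_j\xrightarrow{\ \cong\ }I\iota_j(g)I/I\ .
\end{equation}
Indeed, both sides parametrize the chambers of $\mathscr X$ in a given position relative to the fixed one. Let $H_j$ be the Hecke algebra of $(G_j,I_j)$. By \eqref{f:cosets}, the rule $\tau_g\mapsto\tau_{\iota_j(g)}$ defines a homomorphism $H_j\to H$ for which $V^I$ is an $H_j$-submodule of $V^{I_j}$.

\subsection{Admissible representations}\label{subsec:adm}

A smooth representation $V$ is admissible if and only if $V^\vee$ is finitely generated over the completed group ring $k[[I]]$. This ring is local and noetherian (\cite{Laz}). Hence admissibility passes to subquotients, and a nonzero admissible representation has an irreducible subrepresentation. Dualizing a resolution of $V^\vee$ by free modules of finite rank shows that each $H^i(I,V)$ is finite dimensional.

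\subsection{Supersingular modules}

Supersingularity of $H$-modules is defined by an ideal $\mathfrak J$ of the center of $H$ (\cite{Oll}, \cite{Vig}). A module is supersingular if each of its elements is killed by a power of $\mathfrak J$. For a central element $\xi$, we call a module $L$ \emph{$\xi$-torsion} if its localization $L_\xi$ is zero. We use the following known results.

\begin{fact}\label{fact:modules}
\begin{itemize}
\item[i.] The center of $H$ is a finitely generated $k$-algebra, and $H$ is a finitely generated module over it.
\item[ii.] Let $k$ be algebraically closed. If $\mathbf G$ satisfies {\rm (S)}, the simple supersingular $H$-modules are the characters other than $\chi_{triv}$ and the sign character $\chi_{sign}$. For general $\mathbf G$, a simple $H$-module is supersingular if and only if it is supersingular over each $H_j$.
\item[iii.] Let $\mathbf G$ satisfy {\rm (S)}. A simple $H$-module on which $\tau_z$ is nilpotent for every contracting $z$ is either supersingular or isomorphic to $\chi_{triv}$.
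\end{itemize}
\end{fact}

For i.\ see \cite{Vig}. Part ii.\ restates Thm.\ 1.6 of Part III of \cite{Vig}, the algebras $H_j$ corresponding to the irreducible components of the affine subalgebra of $H$.

Part iii.\ comes from Abe's classification of simple modules by triples $(P,\mathcal V,Q)$ and his computation of the right adjoint of parabolic induction (\cite{Abe} Thm.\ 5.20; for any $k$, \cite{HV} Thms.\ 5 and 8). The right adjoint for $Q$ does not vanish on the module attached to $(P,\mathcal V,Q)$. For $Q\neq G$ this adjoint is the inverse limit along $\tau_z$ for a contracting $z$. So the hypothesis of iii.\ forces $Q=G$. As the root system is irreducible, this leaves the supersingular modules and $\chi_{triv}$.

By i., supersingular modules are stable under subquotients, extensions and direct limits. The property can be checked after extending $k$. A finite dimensional module is the direct sum of a supersingular module and a module without nonzero supersingular subquotient. By ii., twisting a finite dimensional module by $\anti$ preserves supersingularity. So it does not matter that the references work with right modules.

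\subsection{Supersingular representations}

\begin{fact}[\cite{AHHV}, \cite{OV} Thm.\ 5.3, \cite{HV} Thms.\ 8 and 9]\label{fact:reps}
For an irreducible admissible representation $V$ the following are equivalent:
\begin{itemize}
\item[--] $V^I$ is supersingular;
\item[--] $V^I$ has a nonzero supersingular submodule;
\item[--] $V$ is not a subquotient of $\Ind_P^G\sigma$ for any proper parabolic subgroup $P$ and any irreducible admissible representation $\sigma$ of its Levi quotient.
\end{itemize}
\end{fact}

Such a $V$ is called \emph{supersingular}. We say that a representation or a complex $Y$ \emph{has supersingular cohomology} if $H^*(I,Y)$ is a supersingular $H$-module.

\begin{lemma}\label{lemma:devissage}
Let $V$ be admissible with $V^I$ supersingular. Suppose that every supersingular irreducible subquotient of $V$ has supersingular cohomology. Then $V$ has supersingular cohomology, and all its irreducible subquotients are supersingular.
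\end{lemma}
\begin{proof}
Both conclusions pass to directed unions and to extensions. By Zorn's lemma there is a maximal subrepresentation $V'\subseteq V$ satisfying them. The exact sequence
\[
V^I\longrightarrow (V/V')^I\longrightarrow H^1(I,V')
\]
shows that $(V/V')^I$ is supersingular. If $V/V'$ were nonzero, it would have an irreducible subrepresentation, necessarily supersingular. Its preimage would contradict the maximality of $V'$.
\end{proof}

\section{Restriction to the simple factors}

\begin{lemma}\label{lemma:modulefactors}
An $H$-module is supersingular if and only if it is supersingular over each $H_j$.
\end{lemma}
\begin{proof}
We may assume that $k$ is algebraically closed and that the module $L$ is finitely generated. Let $\bar H$ be the quotient of $H$ by the annihilator of $L$. By Fact \ref{fact:modules}-i, the left module $\bar H$ embeds into a finite sum of copies of $L$, the simple $\bar H$-modules have bounded dimension, and the Jacobson radical of $\bar H$ is nilpotent. Hence an element of $H$ is locally nilpotent on $L$ if and only if it is nilpotent on every simple $\bar H$-module. Now apply Fact \ref{fact:modules}-ii.
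\end{proof}

\begin{proposition}\label{prop:factors}
Let $V$ be in $\Mod(G)$.
\begin{itemize}
\item[i.] The $H$-module $V^I$ is supersingular if and only if each $H_j$-module $V^{I_j}$ is.
\item[ii.] The $H$-module $H^*(I,V)$ is supersingular if and only if each $H_j$-module $H^*(I_j,V)$ is.
\end{itemize}
\end{proposition}
\begin{proof}
Fix $j$ and a central element $\xi\in H_j$. By Lemma \ref{lemma:modulefactors} it suffices to show that $V^I$ is $\xi$-torsion exactly when $V^{I_j}$ is, and likewise for the total cohomology.

The group $I$ acts on $G_j$ by conjugation and preserves $I_j$, so $\bar I_j:=\iota_j(I_j)$ is a closed normal subgroup of $I$. For $u\in I$ and $g\in G_j$, the bijection \eqref{f:cosets} shows that the conjugate of $g$ by $u$ lies in $I_jgI_j\ker(\iota_j)$. Since $\ker(\iota_j)$ acts trivially on $V$, the action of $I$ on $V^{I_j}$ is $H_j$-linear. This holds for all $V$. Therefore
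\[
H^a(I/\bar I_j,H^b(\bar I_j,V))\Longrightarrow H^{a+b}(I,V)
\]
is a spectral sequence of $H_j$-modules. Localization at $\xi$ is a filtered direct limit, so it commutes with $H^a(I/\bar I_j,-)$. If $H^*(\bar I_j,V)_\xi=0$, we get $H^*(I,V)_\xi=0$. Otherwise let $b$ be minimal with $H^b(\bar I_j,V)_\xi\neq0$. Then
\[
H^b(I,V)_\xi=\big(H^b(\bar I_j,V)_\xi\big)^{I}\neq0
\]
because $I$ is a pro-$p$ group. The same argument in degree zero proves i.

It remains to compare $\bar I_j$ with $I_j$. The finite group $\mu:=I_j\cap\ker(\iota_j)$ is central in $G_j$ and acts trivially on $V$. So $H^b(\mu,V)=V\otimes_kH^b(\mu,k)$ as a representation of $G_j/\mu$, with trivial action on the second factor. We obtain a spectral sequence of $H_j$-modules
\[
H^a(\bar I_j,V)_\xi\otimes_kH^b(\mu,k)\Longrightarrow H^{a+b}(I_j,V)_\xi\ .
\]
If $a$ is minimal with $H^a(\bar I_j,V)_\xi\neq0$, the term in position $(a,0)$ survives. Hence the abutment vanishes if and only if $H^*(\bar I_j,V)_\xi$ does.
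\end{proof}

\section{On the $k[\zeta]$-torsion of $H^*(I,V)$ when $G=\SL_2(\Qp)$}\label{sec:SL2}

In this section $G=\SL_2(\Qp)$, $\widetilde G=\GL_2(\Qp)$, and $p$ is arbitrary. The group $I\subset G$ consists of the matrices in $\SL_2(\mathbb Z_p)$ which are upper unipotent modulo $p$.

Let $\zeta$ be the central element of $H$ in \cite{OS2} \S2.3, for the uniformizer $p$. We recall from there that $H$ is finite over $k[\zeta]$, that the supersingular modules are the $\zeta$-torsion ones, and that $\chi_{triv}(\zeta)=\chi_{sign}(\zeta)=1$. Moreover $\zeta\tau_\theta=\tau_\theta^2$ for $\theta:={\rm diag}(p,p^{-1})$. By \cite{OS1} Prop.\ 3.25 we have $(\X\otimes_HL)^I=L$ for every $H$-module $L$. In particular $\X\otimes_HL$ is irreducible admissible when $L$ is simple.

Let $\pi(\delta_1,\delta_2)$ be the representation of $\widetilde G$ induced from the smooth character $\delta_1\otimes\delta_2$ of the lower triangular Borel subgroup $\bar B$. The $H$-module $\pi(\delta_1,\delta_2)^I$ is generated by the $I$-invariant function supported on $\bar BI$ with value $1$ at $1$. This function is an eigenvector of $\tau_\theta$ with eigenvalue $\delta_1(p)/\delta_2(p)$. So $\zeta$ acts on $\pi(\delta_1,\delta_2)^I$ by this scalar. The same holds for the irreducible subquotients of $\pi(\delta_1,\delta_2)$: it is reducible only when $\delta_1=\delta_2$, and its two constituents then have $I$-invariants $\chi_{triv}$ and $\chi_{sign}$.

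\begin{fact}\label{fact:GL2}
Let $k$ be finite.
\begin{itemize}
\item[i.] {\rm(\cite{Eme} I, Thm.\ 2.3.8)} An admissible representation of $\widetilde G$ is a union of subrepresentations of finite length. Hence it is the direct sum of its components in the blocks, which are the classes of irreducible representations linked by $\Ext^1$.
\item[ii.] {\rm(\cite{Pas} Cor.\ 1.2)} An absolutely irreducible supersingular representation forms a block by itself. The irreducible subquotients of $\pi(\delta_1,\delta_2)\oplus\pi(\delta_2\omega^{-1},\delta_1\omega)$ form a block. Here $\omega(x):=x|x|\bmod p$, so that $\omega(p)=1$.
\item[iii.] {\rm(\cite{EP}; see also \cite{Koz2} App.\ A)} An admissible representation of $\widetilde G$ on which the central element $p$ acts by a scalar embeds into another such representation whose restriction to the Iwahori subgroup of $\widetilde G$ is injective.
\end{itemize}
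\end{fact}

In \cite{Pas} the central character is fixed. This does not change the blocks, because a nonsplit extension between nonisomorphic irreducible representations, one of which has a central character, has a central character itself.

For $a\in k$ put $P_a(X):=(X-a)(1-aX)$.

\begin{proposition}\label{prop:irred}
Let $k$ be algebraically closed. Let $V$ be an irreducible admissible representation of $G$ such that $\zeta$ acts on $V^I$ by $a\in k$. Then $H^*(I,V)$ is $P_a(\zeta)$-torsion.
\end{proposition}
\begin{proof}
\textit{Step 1:} We first work over a finite field. Let $\pi$ be an absolutely irreducible admissible representation of $\widetilde G$. Suppose either that $\pi$ is supersingular and put $a:=0$, or that it is a subquotient of $\pi(\delta_1,\delta_2)$ and put $a:=\delta_1(p)/\delta_2(p)$. We claim that $H^*(I,\pi)$ is $P_a(\zeta)$-torsion.

Every $\pi'$ in the block of $\pi$ has $P_a(\zeta)$-torsion $I$-invariants. This follows from Fact \ref{fact:GL2}-ii, using Prop.\ \ref{prop:factors}-i in the supersingular case. Apply Fact \ref{fact:GL2}-iii to $\pi$, project to the block of $\pi$, and repeat with the cokernel. We obtain a resolution $\pi\to\Omega^\bullet$ by representations in this block which are injective for the Iwahori subgroup of $\widetilde G$. They are acyclic for its closed subgroup $I$, so $(\Omega^\bullet)^I$ computes the $H$-module $H^*(I,\pi)$. By Fact \ref{fact:GL2}-i and left exactness, each $(\Omega^i)^I$ is $P_a(\zeta)$-torsion. This proves the claim.

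\textit{Step 2:} We show that $H^*(I,\pi(\delta_1,\delta_2))$ is $P_a(\zeta)$-torsion for $a=\delta_1(p)/\delta_2(p)$ over an arbitrary field. Put $R:=\mathbb F_p[y^{\pm1}]$. Let $\delta:\Qp^\times\to R^\times$ send $p$ to $y$ and agree with $\delta_1/\delta_2$ on $\mathbb Z_p^\times$; this makes sense because a smooth character of $\mathbb Z_p^\times$ takes values in $\mathbb F_p^\times$. As a representation of $I$, the $R$-linear principal series $\pi(\delta,1)$ is obtained by scalar extension from an admissible $\mathbb F_p$-representation. So $H^i(I,\pi(\delta,1))$ is a free $R$-module of finite rank, and its formation commutes with base change.

By Step 1 the endomorphism $(\zeta-y)(1-y\zeta)$ of this module is nilpotent modulo every maximal ideal of $R$. Its characteristic polynomial is therefore a power of the variable, and it is nilpotent. Specializing $y$ to $a$ gives the assertion, since $\pi(\delta_1,\delta_2)|_G$ depends only on $\delta_1/\delta_2$.

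\textit{Step 3:} Extend $V$ to $\Qp^\times G$ by extending its central character, induce to $\widetilde G$, and choose an irreducible subrepresentation $\pi$. As $\Qp^\times G$ is normal of finite index, $\pi$ is admissible and $V$ is a direct summand of $\pi|_G$. By the classification in \cite{BL} and \cite{Bre}, either $\pi$ is a principal series, or a twist of $\pi$ is defined over a finite field. So Step 2 or Step 1 applies. The number $a$ used there is the only eigenvalue of $\zeta$ on $\pi^I$, hence is the given one.
\end{proof}

\begin{theorem}\label{thm:SL2}
Let $G=\SL_2(\Qp)$ with $p$ arbitrary, let $V$ be in $\Mod(G)$, and let $0\neq Q\in k[X]$. If $V^I$ is $Q(\zeta)$-torsion, then $H^*(I,V)$ is $P(\zeta)$-torsion for $P(X):=Q(X)Q(1/X)X^{\deg Q}$.
\end{theorem}
\begin{proof}
We may assume that $k$ is algebraically closed. By Zorn's lemma there is a maximal subrepresentation $V'\subseteq V$ such that $H^*(I,V')$ is $P(\zeta)$-torsion. Then $(V/V')^I$ is $P(\zeta)$-torsion.

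Suppose that $V'\neq V$. Then $(V/V')^I$ is nonzero. Since $H$ is finite over $k[\zeta]$, it contains a simple module $L$, on which $\zeta$ acts by a root $a$ of $P$. The irreducible representation $\X\otimes_HL$ embeds into $V/V'$. The nonzero roots of $P$ are stable under inversion, so $P_a$ divides a power of $P$. By Prop.\ \ref{prop:irred} the preimage of $\X\otimes_HL$ in $V$ contradicts the maximality of $V'$.
\end{proof}

\section{Failure of the criterion when $\mathbf G$ is almost simple simply connected}\label{sec:simple}

In this section we \textbf{assume} that $\mathbf G$ satisfies (S) and that $k=\mathbb F_p$.

The building $\mathscr X$ is then a contractible simplicial complex. The group $G$ preserves types, and our closed chamber is a strict fundamental domain. For a face $x$ of this chamber, the stabilizer $K_x$ is a parahoric subgroup with pro-$p$ Sylow subgroup $I$. Since $\mathscr X$ is simply connected, $G$ is the amalgam of the $K_x$ along their inclusions. The group $G$ is perfect (\cite{PR} \S7.2).

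\subsection{On $H^0$ and $H^1$}

\begin{lemma}\label{lemma:trivial}
Let $V$ be in $\Mod(G)$. A vector in $V^I$ on which $H$ acts by $\chi_{triv}$ is fixed by $G$. The module $H^1(I,k)$ does not contain $\chi_{triv}$.
\end{lemma}
\begin{proof}
Let $H$ act by $\chi_{triv}$ on $c\in H^i(I,V)$. By \eqref{f:action} and the double coset formula,
\[
\res^{K_x}_I\cores^I_{K_x}(c)=\sum_{g\in I\backslash K_x/I}\tau_gc=[K_x:I]\,c\ .
\]
The index is prime to $p$, so $c$ is the restriction of a unique class $c_x\in H^i(K_x,V)$. For $i=0$ this says that $c$ is fixed by all $K_x$, hence by $G$. For $i=1$ and $V=k$, the $c_x$ are homomorphisms $K_x\to k$, compatible by uniqueness. They extend to a homomorphism $G\to k$, which is zero because $G$ is perfect.
\end{proof}

\begin{lemma}\label{lemma:socle}
Let $V$ be admissible. If all irreducible subrepresentations of $V$ are supersingular, then $V^I$ is supersingular.
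\end{lemma}
\begin{proof}
Let $z$ be contracting for $P=MN$. Emerton's ordinary part $\Ord_P(V)$ is the localization of $V^{N_0}$ at the operator $\sum_{n\in N_0/N_1}nz$ (\cite{Eme} II, Lemma 3.2.1). This operator restricts to $\tau_z$ on $V^I$. Moreover $\Ord_P(V)$ is admissible, and $\Ord_P$ is right adjoint to $\Ind_{\bar P}^G$ on admissible representations (\cite{Eme} I, Thms.\ 3.3.3 and 4.4.6).

Suppose that $\tau_z$ is not nilpotent on $V^I$. Then $\Ord_P(V)$ is nonzero, so it contains an irreducible admissible $\sigma$. We get a nonzero map $\Ind_{\bar P}^G\sigma\to V$. By Fact \ref{fact:reps}, an irreducible subrepresentation of its image is not supersingular, contrary to the hypothesis.

Hence all the $\tau_z$ are nilpotent on $V^I$. If $V^I$ were not supersingular, it would contain a nonsupersingular simple module, which is $\chi_{triv}$ by Fact \ref{fact:modules}-iii. By Lemma \ref{lemma:trivial}, $V$ would then contain the trivial representation, which is not supersingular.
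\end{proof}

The next proposition is the only place where $\SL_2(\Qp)$ has to be excluded.

\begin{proposition}\label{prop:H1}
If $\mathbf G$ is not $\SL_2$ over $\Qp$, then $H^1(I,k)$ is a nonzero supersingular $H$-module.
\end{proposition}
\begin{proof}
The space $H^1(I,k)=\Hom(I,k)$ is nonzero and finite dimensional. By Fact \ref{fact:modules}-iii and Lemma \ref{lemma:trivial}, it suffices to show that $\tau_z$ is nilpotent on it when $z$ is contracting for $P=MN$.

Put $n:=\dim_{\Qp}N$. If $n=1$, then $\mathfrak F=\Qp$ and $\mathbf G$ has a partial flag variety of dimension one, which forces $\mathbf G=\SL_2$. So $n\geq2$. The torsion free group $N_0$ is a Poincar\'e group of dimension $n$ (\cite{Laz}, \cite{Ser}). Since $n-1\geq1$, the restriction $H^{n-1}(N_0,k)\to H^{n-1}(N_m,k)$ is zero for large $m$. By the projection formula and Poincar\'e duality, the corestriction $H^1(N_m,k)\to H^1(N_0,k)$ is then zero as well.

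Let $\psi\in\Hom(I,k)$. By \eqref{f:iwahori}, \eqref{f:action} and the double coset formula,
\[
(\tau_z^m\psi)|_{N_0}=\cores^{N_m}_{N_0}\big(z^m_*(\psi|_{N_0})\big)\ .
\]
After applying a power of $\tau_z$ we may therefore assume that $\psi$ vanishes on $N_0$. As $z$ centralizes $M_0$, the homomorphisms $z_*\psi$ and $\psi$ then agree on $N_1M_0$. The same formula for the subgroup $N_0M_0$ gives
\[
(\tau_z\psi)|_{N_0M_0}=\cores^{N_1M_0}_{N_0M_0}(\psi|_{N_1M_0})=[N_0:N_1]\,\psi|_{N_0M_0}=0\ .
\]
So we may assume that $\psi$ vanishes on $N_0M_0$. For large $m$ it then vanishes on $N_0M_0\bar N_m=I\cap z^{-m}Iz^m$, and $\tau_z^m\psi=0$ by \eqref{f:action}.
\end{proof}

\subsection{Duality}

Let $\Lambda:=k[G]\otimes_{k[I]}k[[I]]$ be the algebra of compactly supported $k$-valued measures on $G$ (see \cite{Koh} \S1). It is free over $k[[I]]$ on either side. A smooth representation $V$ is a left $\Lambda$-module, and $V^\vee$ is a right $\Lambda$-module. All tensor products below are algebraic.

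Let $\mathcal C$ be the space of locally constant, compactly supported functions $G\to k$. We view it as a left $\Lambda$-module by left translation and as a smooth representation by right translation. For every compact open subgroup $I'$ we have
\begin{equation}\label{f:C}
\mathcal C=\Lambda\otimes_{k[[I']]}C^\infty(I',k)\ ,
\end{equation}
compatibly with right translation by $I'$. The $I$-invariants of $\mathcal C$ form the $\Lambda$-module $\X=\Lambda\otimes_{k[[I]]}k$. The left action of $\tau_g$ on $\mathcal C^I$ sends the characteristic function of $I$ to that of $Ig^{-1}I$. So it is the right action of $\anti(\tau_g)$ on $\X$.

For $V$ in $\Mod(G)$ we define the smooth representation
\[
D(V):=V^\vee\otimes_\Lambda\mathcal C\ .
\]
For a bounded complex $Y$ in $\Mod(G)$, choose a bounded above complex $F$ of free right $\Lambda$-modules with a quasi-isomorphism $F\to Y^\vee$, and put $\mathbb D(Y):=F\otimes_\Lambda\mathcal C$. It is well defined up to homotopy. By right exactness,
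\begin{equation}\label{f:top}
h^0(\mathbb D(Y))=D(h^0(Y))\qquad\text{if $h^i(Y)=0$ for $i<0$.}
\end{equation}

\begin{proposition}\label{prop:duality}
Let $Y$ be a bounded complex such that all $h^i(Y)$ are admissible and $H^i(I,Y)=0$ for large $i$. Then the $h^i(\mathbb D(Y))$ are admissible, almost all of them vanish, and there are isomorphisms of $H$-modules
\[
H^i(I,\mathbb D(Y))\cong{}^\anti\big(H^{-i}(I,Y)^\vee\big)\ .
\]
In particular, if $Y$ has supersingular cohomology, so does $\mathbb D(Y)$.
\end{proposition}
\begin{proof}
Let $Y\to\mathcal I$ be a bounded below injective resolution in $\Mod(G)$. We may take $F$ to be a free resolution of $\mathcal I^\vee$. Consider the maps of complexes of right $H$-modules
\begin{equation}\label{f:pairing}
F\otimes_\Lambda\X\longrightarrow\mathcal I^\vee\otimes_\Lambda\X\longrightarrow\Hom_G(\X,\mathcal I)^\vee\ ,
\end{equation}
where the second map sends $\lambda\otimes x$ to $f\mapsto\lambda(f(x))$. As representations of $I$, the terms of $\mathcal I$ are direct sums of copies of $C^\infty(I,k)$. So the terms of $\mathcal I^\vee$ are products of copies of the noetherian ring $k[[I]]$, hence flat over it. Thus the first map is a quasi-isomorphism. The second is the natural map $\mathcal I^\vee\otimes_{k[[I]]}k\to(\mathcal I^I)^\vee$, which is bijective because $I$ is topologically finitely generated.

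It follows that $F\otimes_{k[[I]]}k$ has bounded cohomology. The cohomology modules of $F$ are finitely generated over the noetherian local ring $k[[I]]$. Passing to a minimal resolution, we see that $F$ is homotopy equivalent over $k[[I]]$ to a bounded complex of free modules of finite rank. By \eqref{f:C}, the restriction of $\mathbb D(Y)$ to $I$ is therefore homotopy equivalent to a bounded complex of admissible injective representations.

This proves the assertions on $h^i(\mathbb D(Y))$. It also shows that the natural $H$-linear map $h^i(\mathbb D(Y)^I)\to H^i(I,\mathbb D(Y))$ is bijective. Finally $\mathbb D(Y)^I={}^\anti(F\otimes_\Lambda\X)$ since $F$ is free, and we conclude by \eqref{f:pairing}.
\end{proof}

When $I$ has torsion, an admissible representation may have cohomology in infinitely many degrees. The following statement lets us apply Prop.\ \ref{prop:duality} nonetheless. It is proved in the Appendix. For torsion free $I$ one can take $\mathcal K=k$.

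\begin{proposition}\label{prop:koszul}
There is a bounded complex $\mathcal K$ in $\Mod(G)$ such that:
\begin{itemize}
\item[i.] each $h^i(\mathcal K)$ is finite dimensional with trivial $G$-action, $h^0(\mathcal K)=k$, and $h^i(\mathcal K)=0$ for $i<0$;
\item[ii.] for every $V$ in $\Mod(G)$ we have $H^i(I,\mathcal K\otimes_kV)=0$ for large $i$.
\end{itemize}
\end{proposition}

Fix a uniform open subgroup $I'\subseteq I$. The ring $k[[I']]$ is a noetherian domain (\cite{DDMS} Ch.\ 7). For admissible $V$, let $\rk(V)$ be the rank of $V^\vee$ over this ring. It is additive in short exact sequences. By \eqref{f:C}, $D(V)$ is admissible and $D(V)^\vee=\Hom_{k[[I']]}(V^\vee,k[[I']])$. Hence
\begin{equation}\label{f:rank}
\rk(D(V))=\rk(V)\ .
\end{equation}

\subsection{Functions on a compact quotient of $G$}

Let $Z'$ be the prime-to-$p$ part of the finite center of $G$. By \cite{BH}, $G$ has a discrete cocompact subgroup. It is finitely generated, so by Selberg's lemma it has a torsion free subgroup $\Gamma_0$ of finite index. Put $\Gamma:=\Gamma_0\times Z'$ and
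\[
\Pi:=C^\infty(\Gamma\backslash G,k)\ ,
\]
with $G$ acting by right translation.

\begin{lemma}\label{lemma:Pi}
The restriction of $\Pi$ to $I$ is a finite direct sum of copies of $C^\infty(I,k)$, and $D(\Pi)\cong\Pi$.
\end{lemma}
\begin{proof}
Since $\Gamma$ is discrete and has no element of order $p$, it acts freely on $G/I$. It has finitely many orbits. This gives the first assertion. It also shows that evaluation at $1$ induces an isomorphism $k\otimes_{k[\Gamma]}\Lambda\cong\Pi^\vee$, both sides being free over $k[[I]]$ on a set of representatives of $\Gamma\backslash G/I$. So $D(\Pi)=k\otimes_{k[\Gamma]}\mathcal C$, and summation over $\Gamma$ identifies this representation with $\Pi$.
\end{proof}

Let $U\subseteq\Pi$ be the sum of all subrepresentations which have no supersingular irreducible subquotient. Then $U$ has this property itself, and it contains the constant functions. We consider the hypothesis
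\begin{itemize}
\item[$(*)$] every supersingular irreducible admissible representation of $G$ on which the center acts trivially has supersingular cohomology.
\end{itemize}

\begin{proposition}\label{prop:split}
If $(*)$ holds, then $U$ is a direct summand of $\Pi$.
\end{proposition}
\begin{proof}
The $p$-part of the center acts trivially on every irreducible representation. So $(*)$ allows us to apply Lemma \ref{lemma:devissage} to any admissible representation with trivial $Z'$-action and supersingular $I$-invariants.

\textit{Step 1:} The quotient $C:=\Pi/U$ has supersingular cohomology.

By the definition of $U$, all irreducible subrepresentations of $C$ are supersingular. Apply Lemmas \ref{lemma:socle} and \ref{lemma:devissage}.

\textit{Step 2:} All irreducible subquotients of $D(C)$ are supersingular.

Put $Y:=\mathcal K\otimes_kC$. Each $h^i(Y)$ is a finite direct sum of copies of $C$, so $Y$ has supersingular cohomology by Step 1. By Propositions \ref{prop:koszul} and \ref{prop:duality}, the complex $Y':=\mathbb D(Y)$ has supersingular cohomology, and the $h^i(Y')$ are admissible and almost all zero. By \eqref{f:top} we have $h^0(Y')=D(C)$.

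The group $Z'$ acts trivially on each $h^i(Y')$. Indeed, let $e\in\Lambda$ be the central idempotent attached to the trivial character of $Z'$. The complex $F(1-e)$ is acyclic, bounded above and consists of projective modules, so it is contractible. And $e$ acts in the same way on $\mathcal C$ by left and by right translation.

Let $i$ be minimal with $h^i(Y')\neq0$. Then $h^i(Y')^I=H^i(I,Y')$ is supersingular. By Lemma \ref{lemma:devissage}, the representation $h^i(Y')$ has supersingular cohomology and only supersingular irreducible subquotients. Hence the truncation $\tau^{>i}Y'$ again has supersingular cohomology. Repeating this finitely many times, we reach the same conclusion for every $h^i(Y')$, and in particular for $D(C)$.

\textit{Step 3:} We construct a complement of $U$.

The exact sequence $0\to U\to\Pi\to C\to0$ gives an exact sequence
\[
D(C)\longrightarrow D(\Pi)\longrightarrow D(U)\longrightarrow0\ .
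\]
Let $C'$ be the image of $D(C)$ in $D(\Pi)\cong\Pi$. By Step 2, an irreducible subrepresentation of $C'\cap U$ would be supersingular, so $C'\cap U=0$. By \eqref{f:rank} we have $\rk(C')=\rk(\Pi)-\rk(U)$. Thus $\Pi/(U\oplus C')$ has rank zero. Its dual is then a torsion submodule of the free $k[[I']]$-module $\Pi^\vee$, so it vanishes. Hence $\Pi=U\oplus C'$.
\end{proof}

\begin{theorem}\label{thm:simple}
Suppose that $\mathbf G$ satisfies {\rm (S)} and is not $\SL_2$ over $\Qp$. Then $G$ has a supersingular irreducible admissible $\mathbb F_p$-representation $V$, with trivial action of the center, such that $H^*(I,V)$ is not supersingular.
\end{theorem}
\begin{proof}
Suppose not, so that $(*)$ holds. By Prop.\ \ref{prop:split} and Lemma \ref{lemma:Pi} we have $H^1(I,U)=0$. Since $U$ contains the constants, we obtain a surjection of finite dimensional $H$-modules
\[
(U/k)^I\longrightarrow H^1(I,k)\ .
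\]
By Prop.\ \ref{prop:H1}, the module $(U/k)^I$ then contains a vector $v\neq0$ killed by a power of $\mathfrak J$. The subrepresentation generated by $v$ has an irreducible quotient. This quotient is admissible, and the image of $v$ in it is nonzero. So it is supersingular by Fact \ref{fact:reps}. This contradicts the definition of $U$.
\end{proof}

\section{The criterion for a general reductive group}

We return to arbitrary $\mathbf G$ and $k$.

\begin{theorem}\label{thm:main}
The following are equivalent:
\begin{itemize}
\item[a.] every isotropic simple factor of the adjoint group of $\mathbf G$ is ${\rm PGL}_2$ over $\Qp$, that is, every $\mathbf G_j$ is $\SL_2$ over $\Qp$;
\item[b.] for every $V$ in $\Mod(G)$ such that $V^I$ is supersingular, $H^*(I,V)$ is supersingular;
\item[c.] an irreducible admissible $V$ is supersingular if and only if $H^*(I,V)$ is supersingular.
\end{itemize}
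\end{theorem}
\begin{proof}
Assume a.\ and let $V^I$ be supersingular. Each $V^{I_j}$ is supersingular by Prop.\ \ref{prop:factors}-i. Thm.\ \ref{thm:SL2} with $Q=X$ shows that each $H^*(I_j,V)$ is supersingular, and Prop.\ \ref{prop:factors}-ii gives b. That b.\ implies c.\ follows from Fact \ref{fact:reps}.

Now suppose that a.\ fails, say for $\mathbf G_1$. We first work over $\mathbb F_p$. For each $j$ choose a supersingular irreducible admissible representation $V_j$ of $G_j$ with trivial action of the center, as follows. If $\mathbf G_j$ is not $\SL_2$ over $\Qp$, take the one given by Thm.\ \ref{thm:simple}. Otherwise restrict a supersingular irreducible admissible $\mathbb F_p$-representation of ${\rm PGL}_2(\Qp)$ (\cite{Bre}) to $G_j$ and take an irreducible subrepresentation. It is supersingular by Prop.\ \ref{prop:factors}-i.

Let $G^{\rm ad}$ be the group of $\mathfrak F$-points of the adjoint group. Let $G^+\subseteq G^{\rm ad}$ be the direct product of the images of the $G_j$ and of the groups of points of the anisotropic simple factors. Since $\mathfrak F$ has characteristic zero, $G^+$ is open and normal of finite index, and the map $G\to G^{\rm ad}$ is open. Letting the anisotropic factors act trivially, we obtain an admissible representation
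\[
V:=\Ind_{G^+}^{G^{\rm ad}}(V_1\otimes\dots\otimes V_t)
\]
of $G$. Its restriction to $G_j$ is a direct sum of conjugates of $V_j$ under $G^{\rm ad}$, among them $V_j$ itself. These conjugates are supersingular by the third condition in Fact \ref{fact:reps}. So each $V^{I_j}$ is supersingular, whereas $H^*(I_1,V)$ is not. By Prop.\ \ref{prop:factors}, the module $V^I$ is supersingular and $H^*(I,V)$ is not.

The same is true of the admissible representation $V\otimes_{\mathbb F_p}k$. By Lemma \ref{lemma:devissage} it has a supersingular irreducible subquotient whose cohomology is not supersingular. Hence c.\ fails.
\end{proof}

\section{Appendix}

As in \S\ref{sec:simple}, $\mathbf G$ satisfies (S) and $k=\mathbb F_p$. We omit the coefficients $k$ from the cohomology groups. The continuous cohomology $H^*(G)$ coincides with $\Ext^*_{\Mod(G)}(k,k)$ (\cite{Fus}).

\subsection{Parameters for $H^*(I)$ which come from $G$}

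We use the following theorem of Quillen (\cite{Qui} \S13; see also \cite{MS}). Let $K$ be a compact $p$-adic Lie group. Then $H^*(K)$ is a finitely generated algebra, and $K$ has finitely many conjugacy classes of elementary abelian $p$-subgroups $E$. The restriction map $H^*(K)\to\varprojlim_EH^*(E)$, with the limit taken over inclusions and conjugations, has nilpotent kernel. Every element of its target has some $p^a$-th power in the image. The proof of the next lemma follows Quillen's method.

\begin{lemma}\label{lemma:parameters}
There are homogeneous classes $\xi_1,\dots,\xi_l\in H^*(G)$ of positive even degrees such that $H^*(I)$ is a finitely generated module over $k[\xi_1,\dots,\xi_l]$.
\end{lemma}
\begin{proof}
Let $m$ bound the ranks of the elementary abelian $p$-subgroups of all $K_x$, and put $l:=p^m$. For an elementary abelian $p$-group $E$ of rank $e\leq m$, define $c_i(E)\in H^{2i}(E)$ by
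\[
\prod_{\chi\in H^1(E)}(T+\beta\chi)^{p^{m-e}}=T^l+\sum_{i=1}^lc_i(E)T^{l-i}\ ,
\]
where $\beta$ is the Bockstein map. These classes are compatible with all injective homomorphisms between such groups. Each $\beta\chi$ is integral over the algebra which they generate, so $H^*(E)$ is finite over that algebra.

Fix $i$. By Quillen's theorem there are $a\geq0$ and homogeneous classes $\gamma_x\in H^*(K_x)$ which restrict to $c_i(E)^{p^a}$ on every elementary abelian $p$-subgroup $E\subseteq K_x$. For $K_{x'}\subseteq K_x$, the difference $\res(\gamma_x)-\gamma_{x'}$ is nilpotent. After raising all $\gamma_x$ to a common $p$-power, we may assume that $\gamma=(\gamma_x)_x$ lies in $\varprojlim_xH^*(K_x)$.

Order the vertices of each simplex of $\mathscr X$ by their types, and let $\mathscr X_s$ be the set of $s$-simplices. The $G$-invariant locally constant functions $\mathscr X_s\times G^{n+1}\to k$ form a double complex, equipped with the Alexander--Whitney product. Since $\mathscr X$ is contractible, we obtain a multiplicative spectral sequence
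\[
E_1^{s,n}=\bigoplus_{\dim x=s}H^n(K_x)\Longrightarrow H^{s+n}(G)\ .
\]
It has finitely many columns, and $E_2^{0,*}=\varprojlim_xH^*(K_x)$. The element $\gamma$ has even degree and is central in $E_1$. If a power $\gamma'$ of $\gamma$ survives to the page $E_r$, then $d_r(\gamma'^p)=p\gamma'^{p-1}d_r(\gamma')=0$. So some $p$-power of $\gamma$ is a permanent cycle and comes from a class $\xi_i\in H^*(G)$.

On every elementary abelian subgroup $E\subseteq I$, the class $\xi_i$ restricts to a power of $c_i(E)$. By Quillen's theorem for $I$, the quotient of $H^*(I)$ by a nilpotent ideal is therefore finite over $k[\xi_1,\dots,\xi_l]$. Since $H^*(I)$ is noetherian, it is finite over this algebra as well.
\end{proof}

\subsection{Proof of Proposition \ref{prop:koszul}}

Let $n_i\geq2$ be the degree of $\xi_i$. View $\xi_i$ as a morphism $k[-n_i]\to k$ in the derived category of $\Mod(G)$, and let $\mathcal K_i$ be a bounded complex representing its cone. The cohomology of $\mathcal K_i$ is $k$ in the degrees $0$ and $n_i-1$, and zero elsewhere. By the K\"unneth formula,
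\[
\mathcal K:=\mathcal K_1\otimes_k\dots\otimes_k\mathcal K_l
\]
satisfies i.

By i.\ and Lemma \ref{lemma:parameters}, $H^*(I,\mathcal K)$ is finitely generated over $k[\xi_1,\dots,\xi_l]$. For each $i$, the complex $\mathcal K$ is the cone of $\xi_i$ acting on the tensor product of the other factors. The long exact sequence shows that $\xi_i^2$ kills $H^*(I,\mathcal K)$. Hence $H^*(I,\mathcal K)$ is finite dimensional.

Let $\mathcal I$ be a minimal injective resolution of the restriction of $\mathcal K$ to $I$. As $I$ is a pro-$p$ group, $(\mathcal I^i)^I=H^i(I,\mathcal K)$, so $\mathcal I$ is bounded. Its terms are direct sums of copies of $C^\infty(I,k)$, and $C^\infty(I,k)\otimes_kV$ is injective for every smooth representation $V$ of $I$. Thus $\mathcal I\otimes_kV$ is a bounded injective resolution of $\mathcal K\otimes_kV$ over $I$, which proves ii. \qed

\end{document}
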